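\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Zl}{Z^1_{\mathrm{loc}}}
\newcommand{\Hl}{H^1_{\mathrm{loc}}}

\title{Isospectral deformations of CAT(0) actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marked length spectrum rigidity fails for geodesically complete CAT(0) spaces. We construct continuous families of non-isometric compact piecewise Euclidean spaces of non-positive curvature with the same marked length spectrum and the same Laplace spectrum. For an arbitrary CAT(0) group, we identify the length-preserving deformations of the Euclidean factor with a cohomology group.
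\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a group $G$ on a metric space $X$ has a \emph{length function}, or marked length spectrum, $\ell(g)=\inf_x d(x,gx)$. The rigidity problem asks whether $\ell$ determines the action up to equivariant isometry. One must exclude parts of $X$ that no axis can visit. For CAT(0) spaces the natural assumptions are that the action is \emph{geometric} (proper and cocompact, on a proper space) and that $X$ is \emph{geodesically complete} (every geodesic segment extends to a line).

For negatively curved manifolds, rigidity is the conjecture of Burns and Katok \cite{BK}. It holds for surfaces \cite{Cr,O1}, when one metric is locally symmetric \cite{Ha}, and for nearby metrics \cite{GL}. There are also many positive results for singular spaces. Culler and Morgan \cite{CuM} proved rigidity for trees. In dimension two it is known for cone surfaces \cite{HP,BL}, for classes of Fuchsian buildings and surface amalgams \cite{CL,Wu}, and for minimal actions of right-angled Artin groups on rectangle complexes \cite{ChM}. Beyrer and Fioravanti \cite{BeF} proved it in all dimensions for irreducible geodesically complete cube complexes with the $\ell^1$ metric. A coarse form, which asks only that orbit distances agree up to a bounded error, holds for relatively hyperbolic groups and for actions with contracting elements \cite{NW,WXY}.

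These results leave open whether every geometric action on a geodesically complete CAT(0) space is determined by its length function. We show that the answer is no, even in the coarse form, and even if the Laplace spectrum of the quotient is also prescribed.

\begin{maintheorem}
For every $r\ge2$ there are a group $G$, a locally finite tree $T$ without leaves, and a continuous family of free geometric actions of $G$ on $\E^4\times T$, parametrized by $\R^{4r-4}$, with the following properties.
\begin{enumerate}
\item All the actions have the same length function.
\item For any two of them, the difference of the orbit distances $d(o,go)$ is unbounded on $G$. In particular, no two are equivariantly isometric.
\item Every geometric action of $G$ on a geodesically complete CAT(0) space with this length function is equivariantly isometric to one of them.
\item The quotient spaces all have the same Laplace spectrum. Along an interval of parameters they are pairwise non-isometric.
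\end{enumerate}
\end{maintheorem}

Part (4) contrasts with the theorem of Croke and Sharafutdinov \cite{CS} that closed negatively curved manifolds have no non-trivial isospectral deformations. Our spaces are singular and have a Euclidean factor, so they do not bear on the Burns--Katok conjecture or on its CAT($-1$) version.

The examples come from a statement about all CAT(0) groups. Theorem \ref{general} shows that the length function determines the action on a Euclidean factor $V$ exactly up to a class in a group $\Hl(G,V)$. This group vanishes when $\dim V\le3$, so the dimension $4$ in the Main Theorem cannot be lowered by this mechanism.

The construction joins two known ones. Our groups are multiple HNN extensions of the kind introduced by Leary and Minasyan \cite{LM}. Their action on $\E^4$ uses an observation of Bass \cite{Ba}, recalled in \cite{BrF}: a free group of Euclidean isometries can consist of elliptic elements and yet have no common fixed point. The classes in $\Hl$ play the role of the almost inner automorphisms in the isospectral nilmanifolds of Gordon and Wilson \cite{GW}.


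\section{Euclidean factors}

Throughout this section and the next, $A\cong\Z^k$ is a \emph{commensurated} subgroup of $G$, that is, $A\cap gAg^{-1}$ has finite index in $A$ for every $g\in G$. We regard $A$ as a lattice in $V=A\otimes\R$. Conjugation by $g$ maps a finite index subgroup of $A$ into $A$, and so extends to a linear map $\rho(g)$ of $V$. This defines a representation $\rho$ which is trivial on $A$ and depends only on the pair $(G,A)$. A \emph{cocycle} is a map $c:G\to V$ with $c(gh)=c(g)+\rho(g)c(h)$.

\begin{definition}
A \emph{split action} consists of a $\rho$-invariant inner product on $V$, a cocycle $c$ with $c(a)=a$ for $a\in A$, and an isometric action of $G$ on a proper CAT(0) space $Y$ in which $A$ fixes a point $y_0$. The group then acts on $V\times Y$ by
$$g(w,y)=(\rho(g)w+c(g),\,gy).$$
We take $o=(0,y_0)$ as base point.
\end{definition}

The next lemma is a standard consequence of the Flat Torus Theorem. For a faithful action, Caprace and Monod \cite[Theorem 2]{CM} show that $A$ can be chosen so that $V$ is the whole Euclidean de Rham factor, though we will not need this.

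\begin{lemma}\label{split}
Every geometric action of $G$ on a geodesically complete CAT(0) space $X$ is a split action.
\end{lemma}

\begin{proof}
Let $A_n=n!\,A$, and let $\Min(A_n)$ be the set of points at which every element of $A_n$ attains its translation length. Geometric actions are semisimple, so the Flat Torus Theorem \cite[II.7.1]{BH} applies. It says that $\Min(A_n)$ is non-empty and convex, and is the product of a $k$-flat with a space $Y_n$. The group $A_n$ acts trivially on $Y_n$ and as a lattice of translations on the flat. The flat through a point is the convex hull of its $A_n$-orbit, so it is unchanged on passing to a subgroup of finite index.

Fix one of the flats $F\subset\Min(A)$, and identify it with $V$ so that $a\in A$ translates by $a$. The sets $\Min(A_n)=V\times Y_n$ increase with $n$, and the first coordinate on each is the projection to $F$. Their union $P$ is therefore a convex set of the form $V\times Y_\infty$. Given $g$ and $n$, there is an $m$ with $A_m\subset gA_ng^{-1}$. Hence $g$ preserves $P$ and permutes the flats $V\times\{y\}$.

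The function $d(\cdot,P)$ is convex, and it is bounded by cocompactness. It is thus constant on every line. Each point lies on a line meeting $P$, so $P$ is dense and $X=V\times Y$, where $Y$ is the completion of $Y_\infty$. An isometry permuting the flats $V\times\{y\}$ is a product of isometries of the factors. The group $A$ fixes the point $y_0$ corresponding to $F$. Finally, conjugation by $g$ transforms translation vectors by the linear part of $g$, so this linear part is $\rho(g)$.
\end{proof}

\begin{lemma}\label{geometric}
A split action is geometric if and only if $G$ acts cocompactly on $Y$ and each set $G_R=\{g: d(y_0,gy_0)\le R\}$ is a finite union of cosets $Ag$. In particular, being geometric does not depend on $c$.
\end{lemma}

\begin{proof}
Note that $AG_R=G_R$ and $c(ag)=a+c(g)$. Choose $D$ so that every point of $V$ is within $D$ of $A$.

Suppose the action is geometric. It is then cocompact on $Y$. Each coset in $G_R$ contains an element $g$ with $|c(g)|\le D$, and hence with $d(o,go)\le D+R$. There are finitely many such elements.

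Conversely, suppose $G_R=\bigcup Ag_i$ is a finite union. An element moving $o$ by at most $R$ has the form $ag_i$ with $|a+c(g_i)|\le R$, so the action is proper. Given $(w,y)$, we can use $G$ to move $y$ into a fixed ball about $y_0$, and then use $A$, which preserves that ball, to arrange $|w|\le D$. So the action is cocompact.
\end{proof}


\section{Length functions and cocycles}

Consider a split action, and let $\pi_g$ be the orthogonal projection of $V$ onto the fixed space of $\rho(g)$. The kernel of $\pi_g$ is $(1-\rho(g))V$. The translation length of $g$ on $V$ is $|\pi_gc(g)|$, so
\begin{equation}\label{length}
\ell(g)^2=|\pi_gc(g)|^2+\ell_Y(g)^2 .
\end{equation}
Both terms can be recovered by comparing $g$ with its products with elements of $A$. For $\Z\times F_n$ acting on the product of a line and a tree, this is done by Charney and Margolis in the proof of \cite[Theorem 6.1]{ChM}. Here $A$ need not be central or act trivially on $Y$, so we pass to a limit.

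\begin{lemma}\label{recover}
The length function of a split action determines the inner product on $V$, the vectors $\pi_gc(g)$, and the length function $\ell_Y$.
\end{lemma}

\begin{proof}
Since $A$ fixes $y_0$, we have $\ell(a)=|a|$ for $a\in A$. This gives the inner product, and with it the projections $\pi_g$. Now fix $g\in G$ and $a\in A$. By \eqref{length},
$$\ell(a^ng)^2=|n\pi_ga+\pi_gc(g)|^2+\ell_Y(a^ng)^2 .$$
The last term is bounded in $n$, because $\ell_Y(a^ng)\le d(y_0,a^ngy_0)=d(y_0,gy_0)$. Therefore
$$\langle \pi_gc(g),a\rangle=\lim_{n\to\infty}\frac{\ell(a^ng)^2-n^2|\pi_ga|^2}{2n}.$$
As $A$ spans $V$, this determines $\pi_gc(g)$. Then \eqref{length} determines $\ell_Y(g)$.
\end{proof}

\begin{definition}
A cocycle $b$ is \emph{locally trivial} if $b(g)\in(1-\rho(g))V$ for every $g\in G$. Write $\Zl(G,V)$ for the space of these cocycles, and $\Hl(G,V)$ for its quotient by the coboundaries $g\mapsto(1-\rho(g))w$.
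\end{definition}

Thus $b$ is locally trivial when each of the affine maps $w\mapsto\rho(g)w+b(g)$ has a fixed point, and is a coboundary when they have a common one. A locally trivial cocycle vanishes on $\ker\rho$, and in particular on $A$.

\begin{theorem}\label{general}
Let $G$ act geometrically on geodesically complete CAT(0) spaces $X=V\times Y$ and $X'=V\times Y'$, with cocycles $c$ and $c'$.
\begin{enumerate}
\item The two length functions agree if and only if the inner products on $V$ agree, $\ell_Y=\ell_{Y'}$, and $c'-c\in\Zl(G,V)$.
\item For $b\in\Zl(G,V)$, replacing $c$ by $c+b$ gives a geometric action $X_b$ on the same space with the same length function.
\item The actions $X_b$ and $X_{b'}$ are equivariantly isometric if $[b]=[b']$ in $\Hl(G,V)$. Otherwise the difference of their orbit distances is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{length} and Lemma \ref{recover}. Since $b$ vanishes on $A$, the cocycle $c+b$ defines a split action. Part (2) then follows from Lemma \ref{geometric} and \eqref{length}.

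If $b-b'$ is a coboundary, a translation of $V$ conjugates one action to the other. Conversely, suppose the orbit distances differ by at most $C$. For non-zero $a\in A$, in $X_b$ we have
\begin{align*}
d(o,a^ngo)&=\bigl(|na+c(g)+b(g)|^2+d(y_0,gy_0)^2\bigr)^{1/2}\\
&=n|a|+\langle c(g)+b(g),a\rangle/|a|+O(1/n).
\end{align*}
Comparing with $X_{b'}$ and letting $n\to\infty$ gives $|\langle b(g)-b'(g),a\rangle|\le C|a|$. The directions of vectors in $A$ are dense, so $|b(g)-b'(g)|\le C$ for all $g$. The affine action defined by $b-b'$ has a bounded orbit and fixes its circumcenter. Hence $b-b'$ is a coboundary.
\end{proof}

If $\Hl(G,V)\neq0$, then no geometric action of $G$ on a geodesically complete CAT(0) space is determined by its length function. If $\Hl(G,V)=0$, the rigidity problem reduces to the same problem for the factor $Y$. Classical facts about Euclidean motions put many groups in the second case.

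\begin{proposition}\label{vanish}
Suppose $\rho$ preserves an inner product. If $\rho(G)$ is virtually abelian, or if $\dim V\le3$, then $\Hl(G,V)=0$.
\end{proposition}

\begin{proof}
A locally trivial cocycle gives a group $\Gamma\cong\rho(G)$ of isometries of $V$, each with a fixed point. We need a common fixed point. A bounded orbit suffices, so we may pass to subgroups of finite index.

Suppose $\Gamma$ is abelian. Choose a non-empty intersection $W$ of fixed sets of elements of $\Gamma$ that has least dimension. It is $\Gamma$-invariant, so any $g\in\Gamma$ fixes the projection to $W$ of one of its fixed points. By minimality $g$ fixes all of $W$.

In the second case we may add a trivial factor and assume that $\Gamma$ is a group of rotations of $\R^3$. We claim that any two rotation axes meet. If $g$ and $h$ have distinct parallel axes, their commutator is a non-zero translation, which is impossible. Suppose the axes $\alpha,\beta$ are skew, with common perpendicular $\mu$ meeting them at $p,p'$. Write $\sigma_\lambda$ for the half-turn about a line $\lambda$. Then $g=\sigma_{\alpha'}\sigma_\mu$ and $h=\sigma_\mu\sigma_{\beta'}$, where $\alpha'\ne\mu$ is perpendicular to $\alpha$ at $p$ and $\beta'\neq\mu$ is perpendicular to $\beta$ at $p'$. The normal planes to $\alpha$ at $p$ and to $\beta$ at $p'$ meet exactly in $\mu$, so $\alpha'$ and $\beta'$ are disjoint. Then $gh=\sigma_{\alpha'}\sigma_{\beta'}$ translates a common perpendicular of $\alpha'$ and $\beta'$, and has no fixed point. This proves the claim.

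Lines that meet pairwise are concurrent or coplanar. If the axes are not concurrent, they span a $\Gamma$-invariant plane, and every non-trivial element is a half-turn about a line in it. But the product of two such half-turns with distinct axes has its axis normal to the plane. So the axes are concurrent.
\end{proof}


\section{Recognizing the tree}

To list all the actions with a given length function, we must also identify the factor $Y$. The proof below recovers a cross ratio from lengths, as in Otal \cite{O2}, and then uses extension of geodesics to pass from the boundary to the interior, as in Biswas \cite{Bi}.

\begin{lemma}\label{tree}
Let $G$ act cocompactly and semisimply on a proper, geodesically complete CAT(0) space $Y$ and on a locally finite tree $T$ without leaves. Suppose that the orbits give a quasi-isometry between $Y$ and $T$, and that $G$ has two hyperbolic elements with four distinct endpoints in $\partial T$. If $\ell_Y=\ell_T$, then $Y$ and $T$ are equivariantly isometric.
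\end{lemma}

\begin{proof}
The space $Y$ is Gromov hyperbolic, and $\partial Y=\partial T$ equivariantly. This boundary has no isolated points, and the pairs $(g^-,g^+)$ of endpoints of hyperbolic elements are dense in its square \cite[8.2]{Gr}.

Fix a base point $o\in Y$. Let $(x|y)$ be the Gromov product at $o$, and let $b_\xi$ be the Busemann function at $\xi$ with $b_\xi(o)=0$. Suppose $x_n\to\xi$ and $y_n\to\eta\ne\xi$. The segments $[x_n,y_n]$ subconverge to a line, and along that subsequence $-2(x_n|y_n)$ tends to the value of $b_\xi+b_\eta$ on the line. By the triangle inequality this value is the minimum of $b_\xi+b_\eta$. So the Gromov product extends continuously to $Y\cup\partial Y$, with $(\xi|\xi)=\infty$. Moreover
\begin{equation}\label{busemann}
b_\xi(u)+d(u,u')+b_\eta(u')\ge-2(\xi|\eta)\qquad(u,u'\in Y),
\end{equation}
with equality when $u,u'$ lie in this order on a line from $\xi$ to $\eta$.

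For a hyperbolic element $f$ we have
$$\ell_Y(f)=b_{f^+}(f^{-1}o)=d(o,fo)-2(f^{-1}o|f^+).$$
Let $g,h$ be hyperbolic with four distinct endpoints. For large $n$ the element $f=g^nh^n$ is hyperbolic, with $f^+\to g^+$ and $f^{-1}o\to h^-$. Also
$$d(o,fo)=d(o,g^no)+d(o,h^no)-2(g^{-n}o|h^no).$$
It follows that
$$\ell_Y(g^nh^n)-\ell_Y(g^n)-\ell_Y(h^n)\longrightarrow
2\bigl[(g^-|g^+)+(h^-|h^+)-(g^-|h^+)-(h^-|g^+)\bigr].$$
The same holds in $T$. By density and continuity, the cross ratios of $Y$ and $T$ agree on all quadruples of distinct points. Hence the inequality
\begin{equation}\label{four}
(\xi|\eta)+(\zeta|\omega)\ge\min\{(\xi|\zeta)+(\eta|\omega),\ (\xi|\omega)+(\eta|\zeta)\},
\end{equation}
which holds in $T$, holds in $Y$ for distinct points. By continuity it holds for all points of $\partial Y$.

Now take $x,y,z,w\in Y$. Extend $[x,y]$ to a line from $\xi$ to $\eta$, and $[z,w]$ to a line from $\zeta$ to $\omega$. Multiply \eqref{four} by $-2$, and apply the equality case of \eqref{busemann} on the left and the inequality on the right. The sum $b_\xi(x)+b_\eta(y)+b_\zeta(z)+b_\omega(w)$ cancels, leaving
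$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}.$$
So $Y$ is an $\R$-tree. Both trees are cocompact and geodesically complete, hence minimal, and neither has an invariant end or line. Two such actions with the same length function are equivariantly isometric by the theorem of Culler and Morgan \cite{CuM}.
\end{proof}


\section{Graphs of tori}

Let $\Hq\cong\E^4$ be the quaternions, $\Hq_\Q$ the rational quaternions, and $L=\Z+\Z i+\Z j+\Z k$. Left multiplication by a unit quaternion $q$ is orthogonal, and for $q\neq1$ it fixes no non-zero vector. We need a free group of such maps commensurating $L$. The following is well known (compare \cite{LPS}).

\begin{lemma}\label{free}
For every $r$ there are unit quaternions $q_1,\dots,q_r\in\Hq_\Q$ that freely generate a free group.
\end{lemma}

\begin{proof}
It suffices to show that $(3+4i)/5$ and $(3+4j)/5$ generate a free group of rank two. If $u$ is a reduced word of length $m\ge1$, then $5^mu$ is a product of factors $3\pm4i$ and $3\pm4j$ in which no two neighbors are conjugate quaternions. In $L/5L\cong M_2(\mathbb F_5)$ each factor is non-zero and has determinant $25=0$, so it has rank one. A product of rank one matrices is non-zero if all products of neighboring factors are non-zero. Here those products have real part $-7$ or $9$. So $5^mu\notin5L$, and $u\neq1$.
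\end{proof}

Fix $r\ge2$ and such quaternions, and let $Q$ be the group they generate. The subgroups $L_s=L\cap q_s^{-1}L$ have finite index in $L$. Set
$$G=\langle\, L,t_1,\dots,t_r \mid t_sxt_s^{-1}=q_sx\ \text{ for } x\in L_s,\ 1\le s\le r\,\rangle .$$
This group is torsion-free. Let $T$ be its Bass--Serre tree, with edges of length $1$, and let $v$ be the vertex with stabilizer $L$. The tree is locally finite, of valence at least $4$. The edges $e_s=[v,t_s^{-1}v]$ represent the $r$ orbits of edges, and $e_s$ has stabilizer $L_s$. The axis of $t_s$ passes through $v$ and uses only translates of $e_s$. In particular $t_1$ and $t_2$ have four distinct endpoints.

The subgroup $A=L$ is commensurated, $V=\Hq$, and $\rho(t_s)$ is left multiplication by $q_s$. The quotient of $G$ by the normal closure of $L$ is free on the $t_s$. So Lemma \ref{free} shows that $\ker\rho$ is exactly this normal closure.

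For $z=(z_1,\dots,z_r)\in\Hq^r$, let $G$ act on $\Hq$ by
$$x\cdot w=w+x\quad(x\in L),\qquad t_s\cdot w=z_s+q_s(w-z_s).$$
The relations are satisfied, since $t_sxt_s^{-1}$ acts as translation by $q_sx$. Denote the resulting cocycle by $c_z$ and the diagonal action on $\Hq\times T$ by $X_z$. This is a split action. It is geometric by Lemma \ref{geometric}, and it is free because $G$ is torsion-free. The quotient $M_z$ consists of the flat torus $N=\Hq/L$ and the $r$ flat cylinders $(\Hq/L_s)\times[0,1]$. The ends of the $s$th cylinder are attached to $N$ by the coverings induced by $w\mapsto w$ and $w\mapsto t_s\cdot w$.

\begin{proposition}\label{classes}
The map $z\mapsto c_z-c_0$ is a linear isomorphism from $\Hq^r$ to $\Zl(G,\Hq)$. The coboundaries correspond to the tuples with $z_1=\dots=z_r$.
\end{proposition}

\begin{proof}
A locally trivial cocycle vanishes on $L$. Conversely, suppose a cocycle $b$ vanishes on $L$. For $x\in L$ we have $b(hxh^{-1})=\rho(h)b(x)=0$, so $b$ vanishes on the normal closure of $L$, which is $\ker\rho$. For $g\notin\ker\rho$, the map $1-\rho(g)$ is multiplication by a non-zero quaternion, so it is onto. Thus $b$ is locally trivial.

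It follows that $\Zl(G,\Hq)$ is the space of cocycles of the free group $Q$, and such a cocycle is specified by arbitrary values on the generators. The value of $c_z-c_0$ on $t_s$ is $(1-q_s)z_s$, and $1-q_s$ is invertible. Both assertions follow.
\end{proof}

The minimal set of $t_s$ in $X_z$ is the product of $\{z_s\}$ with its axis in $T$. The minimal sets of $t_1$ and $t_2$ are therefore at distance $|z_1-z_2|$. By Theorem \ref{general}, this distance varies freely while the length function stays fixed. It can also be seen in the quotient, without reference to a marking.

\begin{proposition}\label{nonisometric}
There is a $\delta>0$ such that the spaces $M_z$, for $z=(\epsilon,0,\dots,0)$ with $0<\epsilon<\delta/2$, are pairwise non-isometric.
\end{proposition}

\begin{proof}
The torus $N$ is the set of points of $M_z$ with no Euclidean neighborhood. Let $P\subset N$ be the set of base points of geodesic loops of length $1$ whose interiors miss $N$. An isometry preserves $N$, its path metric, and $P$. So the least distance in $N$ between distinct points of $P$ is an isometry invariant.

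Such a loop crosses a cylinder of height $1$ from one end to the other, so it is the image of a segment $\{w\}\times e_s$. The image of this segment joins $w+L$ to $t_s\cdot w+L$. It closes up exactly when $(q_s-1)(w-z_s)\in L$. Hence $P$ is the image of
$$\bigcup_s\bigl(z_s+(q_s-1)^{-1}L\bigr).$$
The subgroup $\Lambda$ generated by $L$ and the groups $(q_s-1)^{-1}L$ is finitely generated and rational, so it is a lattice. Let $\delta$ be the length of its shortest non-zero vector. The preimage of $P$ in $\Hq$ contains $0$ and $\epsilon$, and lies in $\Lambda\cup(\epsilon+\Lambda)$. For $0<\epsilon<\delta/2$, the invariant is therefore $\epsilon$.
\end{proof}


\section{The Laplace spectrum}

We regard functions on $M_z$ as invariant functions on $\Hq\times T$. Let $H^1(M_z)$ consist of those which are of class $H^1$ on each cylinder and whose traces on each flat $\Hq\times\{\text{vertex}\}$ agree from all sides. The \emph{Laplacian} of $M_z$ is the self-adjoint operator on $L^2(M_z)$ associated with the closed form $\int|\nabla f|^2$ on $H^1(M_z)$. Its spectrum is discrete, by Rellich's theorem on the cylinders.

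\begin{proposition}\label{laplace}
For any $z,z'\in\Hq^r$, the Laplacians of $M_z$ and $M_{z'}$ are unitarily equivalent.
\end{proposition}

\begin{proof}
Put $e(u)=\exp(2\pi\sqrt{-1}\,u)$. The stabilizer of a point $y\in T$ acts on $\Hq$ by a lattice of rational translations, and this lattice does not depend on $z$. A function $f\in L^2(M_z)$ thus has a Fourier expansion
$$f(w,y)=\sum_{\nu\in\Hq_\Q}f_\nu(y)\,e(\langle\nu,w\rangle),$$
where $f_\nu(y)=0$ unless $\nu$ is in the dual lattice. Invariance of $f$ under $G$ is equivalent to
\begin{equation}\label{invariant}
f_{\rho(g)\nu}(gy)\;e(\langle\rho(g)\nu,c_z(g)\rangle)=f_\nu(y)\qquad\text{for all } g \text{ and } \nu .
\end{equation}
By Parseval's identity, the contributions of the $s$th cylinder to $\int|f|^2$ and $\int|\nabla f|^2$ are $\operatorname{vol}(\Hq/L_s)$ times
$$\sum_\nu\int_{e_s}|f_\nu|^2\qquad\text{and}\qquad\sum_\nu\int_{e_s}\bigl(4\pi^2|\nu|^2|f_\nu|^2+|\partial_yf_\nu|^2\bigr).$$
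The trace condition says that each $f_\nu$ is continuous at the vertices of $T$.

The cocycle $b=c_{z'}-c_z$ descends to $Q$, and $Q$ acts freely on $\Hq_\Q\setminus\{0\}$. Choose a point $\nu_0$ in each orbit, and define
$$\theta(q\nu_0)=\langle q\nu_0,b(q)\rangle\quad(q\in Q),\qquad\theta(0)=0 .$$
The cocycle identity gives
$$\theta(\rho(g)\nu)=\theta(\nu)+\langle\rho(g)\nu,b(g)\rangle$$
for all $g$ and $\nu$. Consequently the coefficients $f_\nu$ satisfy \eqref{invariant} for $c_z$ if and only if the coefficients $e(-\theta(\nu))f_\nu$ satisfy it for $c_{z'}$. The factors $e(-\theta(\nu))$ have modulus one and do not depend on $y$. Multiplying by them defines a unitary map $L^2(M_z)\to L^2(M_{z'})$ that carries $H^1(M_z)$ onto $H^1(M_{z'})$ and preserves $\int|\nabla f|^2$. It therefore intertwines the Laplacians.
\end{proof}


\section{Main theorem}

It remains to assemble the pieces.

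\begin{proof}[Proof of the Main Theorem]
Take the actions $X_z$ with $z_r=0$. They depend continuously on $(z_1,\dots,z_{r-1})\in\R^{4r-4}$. By Proposition \ref{classes}, the cocycles $c_z-c_0$ represent each class of $\Hl(G,\Hq)$ exactly once. So (1) and (2) follow from Theorem \ref{general}. Part (4) is the content of Propositions \ref{nonisometric} and \ref{laplace}.

For (3), let $X'$ be a geodesically complete CAT(0) space on which $G$ acts geometrically with the same length function. By Lemma \ref{split} and Theorem \ref{general}, we have $X'=\Hq\times Y'$, where $\Hq$ has its standard inner product, the cocycle $c'$ differs from $c_0$ by a locally trivial one, and $\ell_{Y'}=\ell_T$. The factor $Y'$ is proper and geodesically complete, and the action on it is cocompact and semisimple, since these properties pass from a product to its factors.

By Lemma \ref{geometric}, a subset of $G$ moves the base point of $Y'$ a bounded distance exactly when it lies in finitely many cosets $Lg$. The same is true for $T$. Both actions are cocompact, so the Milnor--\v{S}varc argument shows that the orbits give a quasi-isometry between $Y'$ and $T$. Lemma \ref{tree} now identifies $Y'$ equivariantly with $T$. Finally, $c'$ differs by a coboundary from some $c_z$ with $z_r=0$, so a translation of $\Hq$ identifies $X'$ with $X_z$.
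\end{proof}


\end{document}
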